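\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
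\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Viscous vortex crystals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dolce and Donati on the planar Navier--Stokes flow issued from a regular polygon of point vortices, with or without a central vortex. The proof needs no coercivity of the viscous term, and it shows that the expansion of the solution in the aspect ratio is valid to every order on sub-diffusive time scales.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Concentrated vortices in a planar flow sometimes settle into a regular pattern that turns like a rigid body and survives for many revolutions. Such \emph{vortex crystals} are seen in electron plasmas \cite{Fine} and around the poles of Jupiter \cite{Adriani}. In the point-vortex model the simplest ones are regular polygons. In a real fluid the cores spread by diffusion, and one wants to know for how long the polygon remains a faithful picture of the flow.

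Gallay \cite{Ga11} justified the point-vortex model for slightly viscous fluids on fixed time intervals. Times close to the diffusive scale were reached by Dolce and Gallay \cite{DG} for a dipole, by Zhang and Zhang \cite{ZZ} for a general pair, and by Dolce and Donati \cite{DD} for polygons. Our purpose is to prove the last result by a simpler argument.

\subsection{Mathematical setting}
We identify $\R^2$ with $\C$, so that $x^\perp=ix$, and consider the vorticity equation
\begin{equation}\label{eq:NS}
\de_t\omega+(K*\omega)\cdot\nabla\omega=\nu\Delta\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
Fix $N\ge2$, $\gamma\in\R$ and $\rr,\Gamma>0$; a reflection handles $\Gamma<0$. We label the vortices by complex numbers. Let $J$ consist of the $N$-th roots of unity, together with $0$ if $\gamma\neq0$. Put $\gamma_j=1$ for $j\neq0$ and $\gamma_0=\gamma$. The initial vorticity is
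\begin{equation}\label{eq:data}
\omega^{in}=\Gamma\sum_{j\in J}\gamma_j\,\delta_{\rr j}.
\end{equation}
Point vortices placed in this way rotate with angular speed $\mathsf a=\Gamma(N-1+2\gamma)/(4\pi\rr^2)$. As in \cite{DD}, we set
\[
d=\min\{\rr,\,2\rr\sin(\pi/N)\},\qquad \eps(t)=\frac{\sqrt{\nu t}}{d},\qquad \delta=\frac\nu\Gamma,\qquad T_\adv=\frac{d^2}{\Gamma}.
\]

The Cauchy problem is globally well posed. Its uniqueness part reads as follows \cite[Theorem 1.1]{GG}:
\begin{enumerate}[label=(U)]
\item\label{U} Given a finite measure $\mu$ and $T>0$, equation \eqref{eq:NS} has at most one mild solution in $C^0((0,T);L^1\cap L^\infty)$ that is bounded in $L^1$ and converges weakly to $\mu$ as $t\to0$.
\end{enumerate}
Here \emph{mild} means that Duhamel's formula holds between any two positive times. Besides \ref{U} and textbook analysis, we use only the classical theory of smooth solutions \cite{BA,CL}. Schwartz data give global Schwartz solutions, their $L^1$ and $L^\infty$ norms do not increase, and
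\begin{equation}\label{eq:Nash}
\|\omega(t)\|_{L^\infty}\le \frac{C\|\omega(\tau)\|_{L^1}}{\nu(t-\tau)},\qquad t>\tau .
\end{equation}

\subsection{Main result}
A family $(f^j)_{j\in J}$ is \emph{symmetric} if $f^{\zeta j}(\zeta\xi)=f^j(\xi)$ whenever $\zeta^N=1$. It is then determined by the outer profile $f^1$ and the $N$-fold symmetric central profile $f^0$. Let $G(\xi)=\frac1{4\pi}\e^{-|\xi|^2/4}$. Given symmetric families $(\Omega^j_m)$, a radius $R(t)$ and an angle $\alpha(t)$, we define
\begin{equation}\label{eq:omM}
\omega_M(x,t)=\frac{\Gamma}{\nu t}\sum_{j\in J}\gamma_j\Big(G+\sum_{m=2}^M\eps^m\Omega^j_m\Big)\Big(\frac{\e^{-i\alpha(t)}x-R(t)j}{\sqrt{\nu t}}\Big).
\end{equation}

\begin{theorem}[Dolce--Donati {\cite[Theorem 1.2]{DD}}]\label{th:DD}
Let $\sigma\in[0,1)$ and $M>(5-\sigma)/(1-\sigma)$. There are $\delta_1,C_1>0$ such that, for each $\delta\in(0,\delta_1]$, one can find profiles $\Omega^j_m$ and smooth functions $R,\alpha$, with $\alpha(0)=0$, for which the solution of \eqref{eq:NS}--\eqref{eq:data} satisfies
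\[
\frac1\Gamma\|\omega(t)-\omega_M(t)\|_{L^1}\le C_1\delta\eps^2(t),\qquad 0<t<T_\adv\delta^{-\sigma}.
\]
Moreover, with the constants $r_6$ and $a_4$ given in \eqref{eq:constants},
\[
R=\rr\big(1+r_6\eps^6+\cO(\eps^7)\big),\qquad
\alpha'=\mathsf a+\frac{\Gamma}{4\pi\rr^2}\big(a_4\eps^4+\cO(\eps^5+\delta\eps^4)\big).
\]
\end{theorem}

We deduce it from a sharper statement.

\begin{theorem}\label{th:main}
Let $\sigma\in[0,1)$ and $M\geq2$. There are $\delta_1,C_1>0$ such that, for each $\delta\in(0,\delta_1]$, one can find profiles $\Omega^j_m$ with zero mass and zero first moments, and polynomials $R(t),\alpha(t)$ with $\alpha(0)=0$, for which
\[
\frac1\Gamma\|\omega(t)-\omega_M(t)\|_{L^1}\le C_1\eps^{M+1}(t),\qquad 0<t<T_\adv\delta^{-\sigma}.
\]
The profiles are bounded in the class $\cZ$ of Section~\ref{sec:spaces}, uniformly in $\delta$, and
\begin{equation}\label{eq:Ralpha}
R=\rr\big(1+r_6\eps^6+\cO(\eps^8+\delta\eps^6)\big),\qquad
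\alpha'=\mathsf a+\frac{\Gamma}{4\pi\rr^2}\big(a_4\eps^4+\cO(\eps^6+\delta^2\eps^4)\big).
\end{equation}
\end{theorem}

\begin{remark}[On the formulation]
In \eqref{eq:omM} the profiles turn with the polygon. The rotation is not displayed in the statement of \cite{DD}, but it is part of the ansatz used there. The constant $\alpha_4$ of \cite{DD} is $a_4/(N-1+2\gamma)$; our additive form also covers $\mathsf a=0$.

Our $r_6$ agrees with the last display of \cite[Appendix B]{DD}, whereas the formula printed in \cite[Section 4.5]{DD} has the opposite sign. Theorem~\ref{th:DD} holds with either sign. Indeed, changing $R$ by $c\eps^6$ translates the profiles by a multiple of $\eps^5$. Taylor's formula absorbs this translation into the $\Omega_m^j$ with $m\ge5$, up to an error $\cO(\eps^{M+1})$. It is the vanishing of the first moments that singles out $r_6$.
\end{remark}

\subsection{Comparison with previous related results}
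The proofs in \cite{GS2,DG,ZZ,DD} compare the solution with an approximate one by means of Arnold's quadratic form, as revisited by Gallay and \v Sver\'ak \cite{GS1}. The same method has since been applied to self-similar triangles \cite{DT,Ng}. We keep this form. We also keep two ideas of \cite{DD}: the angular momentum controls the radius, and rotation invariance cancels the term created by modulating the angle.

The error in \cite{DD} is controlled through a lower bound for a second, diffusive, quadratic form. That bound is imported from \cite{DG}, rests on a spectral analysis in \cite{GS1}, and has to survive the truncation of the weight. We do without it. We only prove
\[
t\de_tE\le C_*E+\cO(\delta^{-2}\eps^{2n}),
\]
where $E$ is the energy of the error and $n$ is the order of the approximation. The constant $C_*$ may be large, but it does not depend on $n$. Since $\eps^{2n}$ is proportional to $t^n$, it is enough to take $n>C_*$. Three choices make this work.
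\begin{enumerate}[label=(\roman*)]
\item We solve the viscous profile equations exactly at every order, instead of expanding them to first order in $\delta$. The residual is then $\cO(\eps^{n+1})$, with no term $\delta^2\eps^2$. Exact viscous profiles were used at low order in \cite{Ga11,Ng}.
\item We start from the approximate solution at a time $\tau>0$, let $\tau\to0$, and identify the limit by \ref{U}. No estimate is made at the singular time.
\item Powers of $\delta$ can now be wasted. We therefore cut the weight off at a power of $\delta$ and bound the nonlinear term crudely. We obtain the weight by dividing one vector field by another, which replaces the functional relationship of \cite{DG,DD}.
\end{enumerate}
Beating a fixed growth rate with a high-order approximation is a classical device, see Grenier \cite{Gr}. Step (ii) is the compactness method of Merle \cite{Me}, used for inviscid vortices in \cite{DDMP}. Lemmas~\ref{lem:Arnold} and~\ref{lem:Lambda} are known \cite{GS1,Ga11,DG}, and we include their short proofs.

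\subsection{Plan of the paper}
Section~\ref{sec:eq} introduces self-similar variables, and Section~\ref{sec:lin} collects the linear facts. The approximate solution is built in Section~\ref{sec:app}. Section~\ref{sec:NL} contains the energy estimate and the proofs of the theorems.

\section{The problem in self-similar variables}\label{sec:eq}

\subsection{Notation}
We choose units in which $\Gamma=d=1$. Then $\nu=\delta$, $\eps^2=\delta t$, and $\rr$ depends only on $N$. A dot denotes the scalar product and juxtaposition the complex product. We write $\jap\xi=(1+|\xi|^2)^{1/2}$ and $\mm(f)=\int\xi f\dd\xi\in\C$. The words \emph{even} and \emph{odd} refer to the reflection $\xi\mapsto\overline\xi$. We denote by $\Delta^{-1}$ the convolution with $\frac1{2\pi}\log|\cdot|$, so that $K*f=\nabla^\perp\Delta^{-1}f$. Exchanging the two variables of integration gives, for rapidly decaying $f$ and $g$,
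\begin{equation}\label{eq:sym}
\begin{gathered}
\int (f\,K*g+g\,K*f)=0,\qquad \int y\cdot(f\,K*g+g\,K*f)\dd y=0,\\
\int f\,y\cdot\nabla\Delta^{-1}f\dd y=\frac1{4\pi}\Big(\int f\Big)^2 .
\end{gathered}
\end{equation}

\subsection{The equations in the rotating frame}
Suppose that $\omega=\sum_j\gamma_j\rho^j$, where each $\rho^j$ solves
\begin{equation}\label{eq:rho}
\de_t\rho^j+(K*\omega)\cdot\nabla\rho^j=\delta\Delta\rho^j .
\end{equation}
Given $R(t)$ and $\alpha(t)$, put $X_j=Rj+\eps\xi$ and $\Omega^j(\xi,t)=\eps^2\rho^j(\e^{i\alpha}X_j,t)$. By the chain rule, \eqref{eq:rho} becomes
\begin{equation}\label{eq:Omega}
\delta(t\de_t-\cL)\Omega^j+U^j[\Omega,R,\alpha]\cdot\nabla\Omega^j=0,\qquad \cL=\Delta+\tfrac12\xi\cdot\nabla+1,
\end{equation}
with the divergence-free field
\begin{equation}\label{eq:U}
U^j[\Omega,R,\alpha]=\sum_{l\in J}\gamma_l\,(K*\Omega^l)\Big(\xi+\frac{R(j-l)}{\eps}\Big)-\eps\alpha'X_j^\perp-\eps R'j .
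\end{equation}
We note that $\cL G=0$, $\int\cL f=0$ and $\mm(\cL f)=-\frac12\mm(f)$.

A family $(f^j)$ is reassembled into $f^\sharp(y)=\sum_j\gamma_jf^j(y-Rj/\eps)$. Multiplying the left-hand sides of \eqref{eq:Omega} by $\gamma_j$ and adding them in the variable $y$ gives
\begin{equation}\label{eq:total}
\delta(t\de_t-\cL)\Omega^\sharp+(K*\Omega^\sharp-\eps^2\alpha'y^\perp)\cdot\nabla\Omega^\sharp .
\end{equation}
At $y=\xi+Rj/\eps$ we have $\eps y=X_j$, and the velocity in \eqref{eq:total} equals $U^j[\Omega,R,\alpha]+\eps R'j$.

\section{Function spaces and linear operators}\label{sec:lin}

\subsection{Function spaces}\label{sec:spaces}
Let $\cS_*$ be the space of smooth functions whose derivatives all grow at most polynomially, and let $\cZ=G\,\cS_*$. A set is \emph{bounded} in $\cS_*$ if each derivative obeys one polynomial bound throughout the set. It is bounded in $\cZ$ if its quotient by $G$ is bounded in $\cS_*$. We write $f=\cO_{\cS_*}(a)$ or $f=\cO_\cZ(a)$ when $f/a$ stays in a bounded set as $\delta$ and $\eps$ vary.

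If $f$ is bounded in $\cZ$ and $|z|$ is bounded from below, then
\begin{equation}\label{eq:far}
\overline{(K*f)(\xi+z/\eps)}=\frac1{2\pi i}\sum_{k=0}^{n}\Big(\frac\eps z\Big)^{k+1}\int(\eta-\xi)^kf(\eta)\dd\eta+\cO_{\cS_*}(\eps^{n+1}).
\end{equation}
Indeed, $\overline{K(x)}=1/(2\pi ix)$, and the geometric sum leaves the remainder
\[
\frac1{2\pi i}\Big(\frac\eps z\Big)^{n+1}\int\frac{u^{n+1}f(\xi+u)}{z/\eps-u}\dd u .
\]
This integral is bounded in $\cS_*$, because derivatives fall on $f$ and $1/|u|\in L^1+L^\infty$.

\subsection{Arnold's quadratic form}
Let $\Psi=\Delta^{-1}G$ and $s=|\xi|^2/4$. Then
\begin{equation}\label{eq:A}
\nabla\Psi=-A\nabla G,\qquad A=\frac{\e^s-1}{s}=\int_0^1\e^{su}\dd u .
\end{equation}
In particular $0\le \de_s\log A\le1$, and both $AG$ and $1/(AG)$ belong to $\cS_*$.

On the functions of zero mass in $L^2(\jap\xi^8\dd\xi)$, the map $f\mapsto K*f$ is \emph{compact} with values in $L^2$. Indeed, the Fourier transform of $K*f$ has modulus $|\hat f(k)|/|k|$, where $\hat f$ is bounded in $H^4\subset C^1$ and vanishes at $0$.

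Let $\cH$ be the Hilbert space of functions $\varphi$ with $\nabla\varphi\in L^2$ and zero mean on every circle centered at $0$. Such functions satisfy $\|\varphi/|\xi|\|_{L^2}\le\|\nabla\varphi\|_{L^2}$. We set $Q(\varphi)=\int(|\nabla\varphi|^2-\varphi^2/A)$.

\begin{lemma}\label{lem:Arnold}
The form $Q$ is nonnegative on $\cH$ and vanishes only on the span of $\de_1\Psi,\de_2\Psi$. If $f\in L^2(A\dd\xi)$ is nonzero and $\int f=\mm(f)=0$, then $\|K*f\|_{L^2}^2<\int Af^2$.
\end{lemma}

\begin{proof}
In polar coordinates, $u=\Psi'(r)>0$ solves $-u''-u'/r+u/r^2=u/A$. For $\varphi=g(r)\cos k\theta$ or $g(r)\sin k\theta$ with $k\ge1$, an integration by parts gives
\[
Q(\varphi)=\pi\int_0^\infty\Big(u^2\big((g/u)'\big)^2+(k^2-1)\frac{g^2}{r^2}\Big)r\dd r .
\]
This holds first for $g\in C_c^\infty(0,\infty)$, and then by density because $|u'/u|\le C/r$. Summing over the modes proves the first claim.

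For the second claim, the radial part of $f$ decouples from the rest. If $f$ has zero circular means, then $\varphi=\Delta^{-1}f\in\cH$ and
\[
\|\nabla\varphi\|_{L^2}^2=-\int f\varphi\le\|A^{1/2}f\|_{L^2}\|A^{-1/2}\varphi\|_{L^2}\le\|A^{1/2}f\|_{L^2}\|\nabla\varphi\|_{L^2}.
\]
Equality forces $f$ to be a combination of $\de_1G,\de_2G$, which $\mm(f)=0$ excludes.

If $f$ is radial, let $h(s)$ be its primitive in $s$, which vanishes at $0$ and at infinity. Then $\|K*f\|_{L^2}^2=4\pi\int h^2/s\dd s$ and $\int Af^2=4\pi\int Ah'^2\dd s$. The function $h_0=s\e^{-s}$ satisfies
\[
-(Ah_0')'=\e^{-s}+\int_0^1u\,\e^{-su}\dd u\ge\frac{3h_0}{2s}.
\]
Writing $h=h_0g$ and integrating by parts, we get $\int Ah'^2\dd s\ge\frac32\int h^2/s\dd s$, first for $h\in C_c^\infty(0,\infty)$ and then by density.
\end{proof}

One compactness argument now takes care of both the truncation of the weight and the interaction between vortices.

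\begin{lemma}\label{lem:coercive}
There is $\kappa\in(0,1)$, depending only on $J$, with the following property. If $f^j\in L^2(\jap\xi^8\dd\xi)$ have zero mass and the points $y_j$ are at mutual distances at least $1/\kappa$, then
\[
\Big\|\sum_{j}(K*f^j)(\cdot-y_j)\Big\|_{L^2}^2\le\sum_j\Big((1-\kappa)\int\min\{A,\kappa^{-1}\jap\xi^8\}|f^j|^2+\kappa^{-1}|\mm(f^j)|^2\Big).
\]
\end{lemma}

\begin{proof}
Otherwise, along a sequence $\kappa\to0$, there are families for which the right side equals $1$ and the left side is larger. A subsequence converges weakly in $L^2(\jap\xi^8\dd\xi)$. The limits $f^j_\infty$ have zero mass and first moments, and $\sum_j\int A|f_\infty^j|^2\le1$. The velocities converge strongly in $L^2$, and the cross terms tend to zero because the points separate. Hence $\sum_j\|K*f^j_\infty\|_{L^2}^2\ge1$, which contradicts Lemma~\ref{lem:Arnold}.
\end{proof}

\subsection{The advection and diffusion operators}
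By \eqref{eq:A}, the linearized Euler operator at $G$ is
\begin{equation}\label{eq:Lambda}
\Lambda f=(K*G)\cdot\nabla f+(K*f)\cdot\nabla G=\tfrac12G\,\de_\theta(Af+\Delta^{-1}f).
\end{equation}
It commutes with rotations, kills radial functions and $\de_1G,\de_2G$, and exchanges even and odd functions. Let $\cZ_\perp$ consist of the $f\in\cZ$ with zero circular means and $\mm(f)=0$. Both $\cL$ and $\Lambda$ preserve $\cZ_\perp$; for $\Lambda$ this follows from \eqref{eq:sym} and \eqref{eq:Lambda}.

\begin{lemma}\label{lem:Lambda}
The operator $\Lambda:\cZ_\perp\to\cZ_\perp$ is bijective, and its inverse preserves bounded sets.
\end{lemma}

\begin{proof}
If $\Lambda f=0$, then $Af+\Delta^{-1}f=0$. Thus $Q(\Delta^{-1}f)=0$, and $f=0$ by Lemma~\ref{lem:Arnold} and $\mm(f)=0$.

Given $g\in\cZ_\perp$, the function $h(\xi)=\frac1\pi\int_0^{2\pi}\theta\,(g/G)(\e^{i\theta}\xi)\dd\theta$ lies in $\cS_*$, has zero circular means, and satisfies $\frac12G\de_\theta h=g$. We solve $\Delta\varphi+\varphi/A=h/A$ in $\cH$. The embedding $\cH\subset L^2(A^{-1}\dd\xi)$ is compact, so the Fredholm alternative applies to $Q$. The solvability condition is $\int(h/A)\nabla\Psi=\frac12\int\xi hG=0$, which is equivalent to $\mm(g)=0$.

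The solution orthogonal to the kernel is bounded in $\cH$. Its $L^2$ norms on unit discs therefore grow at most linearly, and interior elliptic estimates bound it in $\cS_*$. Then $f=\Delta\varphi=(h-\varphi)/A$ is bounded in $\cZ$ and $\Lambda f=g$. Finally we add $\mm(f)\cdot\nabla G$ to cancel the first moments.
\end{proof}

The next lemma is what allows us to keep the viscosity in the profile equations.

\begin{lemma}\label{lem:visc}
Fix $k\ge1$ and $j\in J$. For $\delta\in(0,1]$ and $g\in\cZ$, the equation
\begin{equation}\label{eq:visc}
\delta(\tfrac k2-\cL)f+\gamma_j\Lambda f=g
\end{equation}
has a unique solution $f\in\cZ$. Suppose that $g=\cO_\cZ(1)$ has zero mass and first moments, and that its even part is $\cO_\cZ(\delta)$. Then $f=\cO_\cZ(1)$ has zero mass and first moments, and its odd part is $\cO_\cZ(\delta)$. If also $g\in\cZ_\perp$, then
\begin{equation}\label{eq:Neumann}
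f=(1+\delta\cT)(\gamma_j\Lambda)^{-1}g+\cO_\cZ(\delta^2),\qquad \cT=-(\gamma_j\Lambda)^{-1}(\tfrac k2-\cL).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a bound with a loss.} Let $g$ range over any bounded set of $\cZ$. For $\tilde f=f/G$ the equation reads
\begin{equation}\label{eq:OU}
\delta\big(\tfrac k2-\Delta+\tfrac12\xi\cdot\nabla\big)\tilde f+\gamma_j(K*G)\cdot\nabla\tilde f=g/G+\tfrac12\gamma_j\,\xi\cdot(K*f).
\end{equation}
We work in $H^1(G\dd\xi)$, whose norm controls $\|f\|_{L^1\cap L^4}$ and hence $\|K*f\|_{L^\infty}$. The terms containing $\gamma_j$ define a bounded bilinear form. It vanishes on the diagonal, by \eqref{eq:sym} and $\dv(G\,K*G)=0$. The Lax--Milgram lemma gives a unique solution, of norm $\cO(\delta^{-1})$.

The right side of \eqref{eq:OU} is thus at most $C\delta^{-1}\jap\xi^{2m}$ for some $m\ge1$. For large $c$, the radial function $b=|\xi|^{2m}+c$ satisfies $(\frac k2-\Delta+\frac12\xi\cdot\nabla)b\ge\jap\xi^{2m}/C$ and $(K*G)\cdot\nabla b=0$. Testing with $(\pm\tilde f-C'\delta^{-2}b)_+$, for $C'$ large, gives $|\tilde f|\le C'\delta^{-2}b$.

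Equation \eqref{eq:OU} and $\Delta(K*f)=\nabla^\perp(G\tilde f)$ form an elliptic system for $(\tilde f,K*f)$. On a disc of center $\xi$ and radius $\delta/\jap\xi$, rescaled to unit size, its coefficients are bounded with all their derivatives. Interior estimates give, for every multi-index $a$,
\begin{equation}\label{eq:loss}
|\de^a\tilde f|\le C_a\,\delta^{-2-|a|}\jap\xi^{m_a}.
\end{equation}
The power of $\delta$ here does not depend on the bounded set.

\emph{Step 2: removing the loss.} The circular mean $g_0$ of $g$ is that of its even part, so $g_0/\delta$ is bounded. Apply Step 1 with viscosity $1$ and datum $g_0/\delta$. The solution is bounded, and it is radial by uniqueness. It is therefore killed by $\Lambda$, and solves \eqref{eq:visc} with datum $g_0$.

We may now assume that $g\in\cZ_\perp$. The operator in \eqref{eq:visc} is $\gamma_j\Lambda(1-\delta\cT)$ on $\cZ_\perp$. For every $m$, the difference
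\[
f-(1+\delta\cT+\dots+\delta^{m-1}\cT^{m-1})(\gamma_j\Lambda)^{-1}g
\]
therefore solves \eqref{eq:visc} with a datum $\cO_\cZ(\delta^m)$, by Lemma~\ref{lem:Lambda}. To bound a derivative of order $|a|$, take $m=|a|+4$ and use \eqref{eq:loss}. This proves \eqref{eq:Neumann}. The claim on the odd part follows because $\Lambda^{-1}$ exchanges parities. Integrating \eqref{eq:visc} against $1$ and $\xi$ gives the claim on the moments.
\end{proof}

\section{The approximate solution}\label{sec:app}

\subsection{The induction}
For $n\ge1$ we look for
\begin{equation}\label{eq:ansatz}
\Omega^j_\app=G+\sum_{k=1}^n\eps^k\Omega^j_k,\qquad R=\rr+\sum_{k=1}^{n}R_{k+1}\eps^{k+1},\qquad \alpha_\app'=\sum_{k=1}^{n}\beta_{k-1}\eps^{k-1},
\end{equation}
with $\alpha_\app(0)=0$. From now on we write
\[
U^j=U^j[\Omega_\app,R,\alpha_\app],\qquad \cR^j=\delta(t\de_t-\cL)\Omega^j_\app+U^j\cdot\nabla\Omega^j_\app .
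\]
Since $t\de_t=\frac12\eps\de_\eps$ and $\eps R'=\frac\delta2\de_\eps R$, we may treat $\delta\in(0,1]$ as a parameter and expand in $\eps$ alone.

\begin{proposition}\label{prop:app}
There are symmetric families $\Omega^j_k=\cO_\cZ(1)$ with zero mass and first moments, and real numbers $R_{k+1},\beta_{k-1}=\cO(1)$, such that $\cR^j=\cO_\cZ(\eps^{n+1})$ for every $n$ and small $\eps$. Moreover $\Omega^j_1=0$, and $R,\alpha'_\app$ are even in $\eps$.
\end{proposition}

\begin{proof}
By \eqref{eq:far}, $U^j$ and $\cR^j$ have expansions in powers of $\eps$, with coefficients and remainders bounded in $\cS_*$ and $\cZ$ respectively. The coefficient of $\eps^0$ in $\cR^j$ is zero. The coefficient of $\eps^k$ vanishes if and only if
\begin{equation}\label{eq:orderk}
\delta(\tfrac k2-\cL)\Omega^j_k+\gamma_j\Lambda\Omega^j_k=H^j_k+(c_kj)\cdot\nabla G,\qquad c_k=\tfrac{k+1}2\delta R_{k+1}+i\rr\beta_{k-1}.
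\end{equation}
Here $H_k^j$ comes from $U^j\cdot\nabla\Omega^j_\app$ and involves only the unknowns of the previous steps. We add to the induction hypothesis that the odd parts of the profiles with $j\in\{0,1\}$ are $\cO_\cZ(\delta)$.

The family $(H_k^j)$ is bounded and symmetric, and has zero mass. Symmetry gives $\mm(H^j_k)=j\,\mm(H^1_k)$; for $j=0$ this uses $N\ge2$. We choose $c_k=\mm(H_k^1)$. This is the only value for which the right side of \eqref{eq:orderk} has zero first moments.

Let $j\in\{0,1\}$. Suppose for a moment that the earlier profiles were even and that the term $\eps R'j$ were removed from \eqref{eq:U}. The configuration would be symmetric about the real axis, $U^j$ would have an even stream function, and $H^j_k$ would be odd. In fact the odd parts of the profiles and the coefficients of $\eps R'$ are $\cO(\delta)$. As $H^j_k$ is a sum of terms that are linear or bilinear in the profiles, its even part is $\cO_\cZ(\delta)$.

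It follows that $\operatorname{Re}c_k=\cO(\delta)$, so $R_{k+1}$ and $\beta_{k-1}$ are bounded. Lemma~\ref{lem:visc} now provides $\Omega_k^j$ for $j\in\{0,1\}$, with the required properties. The profile $\Omega_k^0$ is $N$-fold symmetric by uniqueness, and the other profiles are obtained by rotation. This closes the induction.

For $k=1$, $H^j_1$ is a combination of $\de_1G$ and $\de_2G$. The right side of \eqref{eq:orderk} is then zero, so $\Omega_1^j=0$. Finally, the equations are invariant under $(\xi,\eps)\mapsto(-\xi,-\eps)$ and the coefficients are uniquely determined. Hence $R$ and $\alpha'_\app$ are even in $\eps$.
\end{proof}

Taking the first moment of $\cR^1$, we record that
\begin{equation}\label{eq:drift}
\int U^1\Omega^1_\app\dd\xi=\cO(\eps^{n+1}).
\end{equation}

\subsection{The first corrections to the point-vortex motion}
Define
\[
F_0=\Lambda^{-1}(-2\xi_1\xi_2G),\quad F_1=-\Lambda^{-1}(1-\cL)F_0,\quad q_0=\int(\xi_1^2-\xi_2^2)F_0,\quad q_1=\int2\xi_1\xi_2F_1 .
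\]
The function $F_0$ is even and $F_1$ is odd. Let $s_j=\sum_{l\neq j}\gamma_l(j-l)^{-2}$. Explicitly, $s_1=\gamma-(N-1)(N-5)/12$, while $s_0=2$ if $N=2$ and $s_0=0$ otherwise. The constants in the theorems are
\begin{equation}\label{eq:constants}
r_6=\frac{q_1}{24\pi^2}\Big(\frac d\rr\Big)^6\Big(s_1^2+\frac{s_0}\gamma\Big),\qquad a_4=\frac{q_0}{2\pi}\Big(\frac d\rr\Big)^4(s_1^2+s_0),
\end{equation}
where the terms containing $s_0$ are omitted if $\gamma=0$.

\begin{proposition}\label{prop:corr}
For $n\ge5$, the functions $R$ and $\alpha_\app$ are polynomials in $t$ and satisfy \eqref{eq:Ralpha}.
\end{proposition}

\begin{proof}
They are polynomials in $t$ by evenness in $\eps$. For $j\in\{0,1\}$, formula \eqref{eq:far} gives $H_2^j=-s_j\xi_1\xi_2G/(2\pi\rr^2)$, and so $c_2=0$. By \eqref{eq:Neumann},
\[
\mu_j:=\int\xi^2\Omega_2^j=\frac{s_j}{4\pi\rr^2\gamma_j}\Big(q_0+\frac{i\delta q_1}{\gamma_j}\Big)+\cO(\delta^2).
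\]
We insert \eqref{eq:U} and \eqref{eq:far} into \eqref{eq:drift}. The self-interaction drops out by \eqref{eq:sym}, and we obtain
\[
R\alpha'_\app+iR'=\frac1{2\pi}\sum_{l\neq1}\sum_{k=0}^n\frac{\gamma_l\,\eps^k}{(R(1-l))^{k+1}}\iint(\eta-\xi)^k\Omega_\app^1(\xi)\Omega^l_\app(\eta)\dd\xi\dd\eta+\cO(\eps^n).
\]
The double integral equals $1$ for $k=0$ and vanishes for $k=1$. For $k\ge2$ it is $\cO(\eps^2)$, because $G$ is radial. For $k=2$ it equals $\eps^2(\mu_1+\mu_l)+\cO(\eps^3)$, where $\mu_l:=\int\xi^2\Omega_2^l=l^2\mu_1$ for $l\neq0$. Summing over the roots of unity $l\ne1$, and pairing $l$ with $\overline l$, we have
\[
\sum\frac1{1-l}=\frac{N-1}2,\qquad \sum\frac{1+l^2}{(1-l)^3}=\sum\frac1{(1-l)^2}.
\]
Therefore
\[
R\alpha_\app'+iR'=\frac{N-1+2\gamma}{4\pi R}+\frac{s_1\mu_1+\gamma\mu_0}{2\pi\rr^3}\,\eps^4+\cO(\eps^5).
\]
Since $R'=\frac\delta2\sum kR_k\eps^{k-2}$, the imaginary part gives $R_2=\dots=R_5=0$ and $R_6=\rr r_6+\cO(\delta)$. The real part gives $\beta_0,\dots,\beta_4$. The remaining coefficients are bounded, and those of odd order vanish.
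\end{proof}

\section{The nonlinear estimate}\label{sec:NL}

Fix $\sigma\in[0,1)$ and put $T=\delta^{-\sigma}$ and $p=2/(1-\sigma)$. Then
\begin{equation}\label{eq:epsdelta}
\eps^p\le\delta\qquad\text{for }0<t\le T .
\end{equation}
Let $n\ge6p$, and let $\omega_\app$ be the vorticity built from \eqref{eq:ansatz} as in \eqref{eq:omM}.

\smallskip
\noindent\textbf{Convention.} In this section $C$ denotes constants that depend on $N$ and $\gamma$ \emph{only}. The symbols $\cO(\cdot)$ and $o(\cdot)$, which refer to $\delta\to0$, may also depend on $n$ and $\sigma$. All statements hold for $\delta\le\delta_0(N,\gamma,n,\sigma)$, uniformly in $t\le T$ and in the starting time $\tau$ below.

\smallskip
Every correction in \eqref{eq:ansatz} carries a factor $\eps=o(1)$. Hence $\rr/2\le R\le2\rr$, and
\begin{equation}\label{eq:basic}
\|\Omega^j_\app\|_{L^1\cap L^\infty}\le C,\qquad |X_j|+|U^j|\le C\jap\xi,\qquad |\xi\cdot U^j|\le C|\xi|,\qquad \eps R'=\cO(\delta\eps).
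\end{equation}

\begin{proposition}\label{prop:stab}
There is $C_*=C_*(N,\gamma)$ such that the following holds if $n>C_*$. For every $\tau\in(0,T)$, the solution $\omega^\tau$ of \eqref{eq:NS} with $\omega^\tau(\tau)=\omega_\app(\tau)$ satisfies
\[
\|\omega^\tau(t)-\omega_\app(t)\|_{L^1}=\cO(\delta^{-2}\eps^n(t)),\qquad \tau\le t\le T .
\]
\end{proposition}

The proof occupies Sections~\ref{sec:weight}--\ref{sec:energy}.

\subsection{The weight}\label{sec:weight}
By \eqref{eq:A}, $K*G+A\nabla^\perp G=0$. We need a weight for which this relation persists, up to $\cO(\delta)$, for the approximate solution.

\begin{lemma}\label{lem:weight}
There are locally Lipschitz weights $W^j(\xi,t)$ of polynomial growth in $\xi$ such that, with $\ell^j=\log W^j$ and $D^j=U^j+\eps R'j+\gamma_jW^j\nabla^\perp\Omega^j_\app$,
\begin{gather}
(1-o(1))\min\{A,\delta^{-4}\jap\xi^8\}\le W^j\le2\jap\xi^8A,\label{eq:W1}\\
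t\de_t\ell^j+\delta^{-1}U^j\cdot\nabla\ell^j+\tfrac12\big(|\nabla\ell^j|^2-\xi\cdot\nabla\ell^j\big)\le C,\label{eq:W2}\\
|\nabla\ell^j|+|X_j^\perp\cdot\nabla\ell^j|\le\delta^{-1},\label{eq:W3}\\
|D^j|\le C\delta\,(W^j)^{1/2}\jap\xi^{-3}.\label{eq:W4}
\end{gather}
\end{lemma}

\begin{proof}
We drop the superscript $j$.

\emph{Step 1: division.} Put $P=-\gamma_j\nabla^\perp\Omega_\app/G=\frac12\gamma_j\xi^\perp+\cO_{\cS_*}(\eps)$. By Proposition~\ref{prop:app}, the coefficients of $1,\eps,\dots,\eps^n$ in $U\cdot P^\perp=\gamma_jU\cdot\nabla\Omega_\app/G$ are $\cO_{\cS_*}(\delta)$. We construct $b=\sum_{k\le n}\eps^kb_k$, with $b_k=\cO_{\cS_*}(1)$, so that the same is true of $U-bP$.

The choice $b_0=AG$ cancels the term of order zero exactly. Suppose that $b_0,\dots,b_{k-1}$ are chosen, and let $Y_k$ be the coefficient of $\eps^k$ in $U-(b_0+\dots+\eps^{k-1}b_{k-1})P$. The earlier coefficients of this field are $\cO_{\cS_*}(\delta)$, and its scalar product with $P^\perp$ is $U\cdot P^\perp$. Hence $\xi\cdot Y_k=\cO_{\cS_*}(\delta)$. The homotopy formula of Poincar\'e's lemma reads
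\[
Y_k(\xi)=\xi^\perp\int_0^1u\,(\curl Y_k)(u\xi)\dd u+\int_0^1\big(\nabla(\xi\cdot Y_k)\big)(u\xi)\dd u .
\]
The last term is $\cO_{\cS_*}(\delta)$, so we can take $b_k=\frac2{\gamma_j}\int_0^1u\,(\curl Y_k)(u\xi)\dd u$.

Let $B=b/G$. Since $\eps^n\le\delta$, we have
\begin{equation}\label{eq:B}
B/A-1=\cO_{\cS_*}(\eps),\qquad t\de_tB/A=\cO_{\cS_*}(\eps),\qquad Y:=U+\gamma_jB\nabla^\perp\Omega_\app=\cO_{\cS_*}(\delta\eps).
\end{equation}
Also $\dv Y=\gamma_j\nabla B\cdot\nabla^\perp\Omega_\app$, and therefore
\begin{equation}\label{eq:transportB}
U\cdot\nabla B=Y\cdot\nabla B-B\dv Y .
\end{equation}

\emph{Step 2: truncation.} On the disc $\{A\le2\delta^{-12}\}$ we have $|\xi|^2\le C\log(1/\delta)$. By \eqref{eq:epsdelta}, every quantity $\cO_{\cS_*}(\eps)$ is $o(1)$ there. In particular $B/A=1+o(1)$. We call \emph{core} the part of this disc where $B<\delta^{-12}$. The core stays away from the boundary of the disc, and $A\ge\delta^{-12}/2$ outside it. Define
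\[
W=\jap{\delta\xi}^8B\ \text{ in the core},\qquad W=\jap{\delta\xi}^8\delta^{-12}\ \text{ elsewhere}.
\]
Then $W=(1+o(1))\jap{\delta\xi}^8\min\{A,\delta^{-12}\}$. Since $\jap{\delta\xi}\ge\delta\jap\xi$, this gives \eqref{eq:W1}.

By \eqref{eq:A} and \eqref{eq:B}, almost everywhere $t\de_t\ell=o(1)$ and $\nabla\ell=\vartheta\xi+o(\jap\xi^{-1})$ with $0\le\vartheta\le1$. Hence $|\nabla\ell|^2-\xi\cdot\nabla\ell\le o(1)$. In the core, $U\cdot\nabla\log B=o(\delta)$ by \eqref{eq:transportB}. Everywhere, \eqref{eq:basic} gives
\[
\big|U\cdot\nabla\log\jap{\delta\xi}^8\big|\le C\delta^2|\xi|\jap{\delta\xi}^{-2}\le C\delta .
\]
This proves \eqref{eq:W2}. The left side of \eqref{eq:W3} is at most $C\log(1/\delta)$ in the core. It is at most $C\delta$ elsewhere, because $|\xi\cdot X_j^\perp|\le R|\xi|$.

It remains to prove \eqref{eq:W4}. In the core,
\[
D=Y+\eps R'j+\gamma_j(\jap{\delta\xi}^8-1)B\nabla^\perp\Omega_\app=o(\delta),
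\]
while $W^{1/2}\ge\jap\xi^4/C$. Outside the core, $\jap\xi^8|\nabla\Omega_\app|=\cO(A^{-23/24})=\cO(\delta^{23/2})$, so $W|\nabla\Omega_\app|=\cO(\delta^{-1/2})$. There we get $|D|\le\delta^{-1}\jap\xi$, while $W^{1/2}\ge\delta^{-2}\jap\xi^4$.
\end{proof}

\subsection{The perturbation and its moments}
We split $\omega^\tau=\sum_j\gamma_j\rho^j$, where $\rho^j$ solves \eqref{eq:rho} and starts at time $\tau$ from the corresponding term of $\omega_\app$. The $\rho^j$ are Schwartz functions of unit mass, and form a symmetric family. We keep the radius $R$ of \eqref{eq:ansatz}. For $\alpha(t)$ we take the continuous argument of $\int x\rho^1\dd x$ with $\alpha(\tau)=\alpha_\app(\tau)$. In these variables we write
\[
\Omega^j=\Omega^j_\app+w^j,\qquad v=K*w^\sharp,\qquad \lambda=\eps(\alpha'-\alpha_\app'),\qquad V^j(\xi)=v(\xi+Rj/\eps)-\lambda X_j^\perp .
\]
The $w^j$ have zero mass and vanish at $t=\tau$. The choice of $\alpha$ makes $\mm(w^1)$ real, and $\mm(w^j)=j\,\mm(w^1)$ by symmetry. Equation \eqref{eq:Omega} becomes
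\begin{equation}\label{eq:w}
\delta(t\de_t-\cL)w^j+(U^j+V^j)\cdot\nabla w^j+V^j\cdot\nabla\Omega^j_\app=-\cR^j .
\end{equation}

Our norm and our energy are
\[
\|w\|^2=\sum_j\gamma_j^2\int W^j|w^j|^2\dd\xi,\qquad E=\|w\|^2-\|v\|_{L^2}^2 .
\]
By \eqref{eq:W1},
\[
\|\jap\xi^4w^j\|_{L^2}+\|\jap\xi^2w^j\|_{L^1}+\|v\|_{L^2}\le C\|w\| .
\]
We work on the largest interval starting at $\tau$, within $[\tau,T]$, on which
\begin{equation}\label{eq:boot}
\|w\|\le\delta^4 .
\end{equation}
On this interval $|\int x\rho^1\dd x|=|R+\eps\mm(w^1)|\ge\rr/4$, so $\alpha$ is well defined and smooth. Three preliminary bounds follow.

\emph{The velocity.} We use the maximum principle for $t\le2\tau$ and \eqref{eq:Nash} for $t\geq2\tau$. This gives
\begin{equation}\label{eq:apriori}
\|\omega^\tau(t)\|_{L^1}\le C,\qquad \|\omega^\tau(t)\|_{L^\infty}\le C\eps^{-2}.
\end{equation}
Hence $\|w^\sharp\|_{L^\infty}\le C$, and
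\begin{equation}\label{eq:vinf}
\|v\|_{L^\infty}\le C\|w^\sharp\|_{L^1}^{1/2}\|w^\sharp\|_{L^\infty}^{1/2}\le C\delta^2 .
\end{equation}

\emph{The angular speed.} Since $\int\xi_2\Omega^1=0$, testing \eqref{eq:Omega} with $\xi_2$ gives $\int(U^1+V^1)_2\,\Omega^1=0$. This means that
\[
\lambda\big(R+\eps\mm(w^1)\big)=\int v_2(\xi+R/\eps)\,\Omega^1+\int U^1_2w^1+\int U^1_2\Omega^1_\app .
\]
By \eqref{eq:basic} and \eqref{eq:drift},
\begin{equation}\label{eq:lambda}
|\lambda|\le C\|w\|+\cO(\eps^{n+1}).
\end{equation}

\emph{The radius.} Expression \eqref{eq:total} vanishes for the exact solution and equals $\cR^\sharp$ for the approximate one. We test both identities with $|\eps y|^2$ and subtract. The transport terms disappear by \eqref{eq:sym}, which leaves
\[
t\de_t\int|\eps y|^2w^\sharp\dd y=-\delta^{-1}\int|\eps y|^2\cR^\sharp\dd y=\cO(\delta^{-1}\eps^{n+1}).
\]
Integrating from $\tau$, we find
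\[
2NR\,\eps\,\mm(w^1)+\eps^2\sum_j\gamma_j\int|\xi|^2w^j=\int|\eps y|^2w^\sharp\dd y=\cO(\delta^{-1}\eps^{n+1}).
\]
Thus $|\mm(w^j)|\le C\eps\|w\|+\cO(\delta^{-1}\eps^n)$. Now apply Lemma~\ref{lem:coercive} with $f^j=\gamma_jw^j$ and $y_j=Rj/\eps$. By \eqref{eq:W1} it gives $\|v\|_{L^2}^2\le(1-\kappa/2)\|w\|^2+C|\mm(w^1)|^2$, and therefore
\begin{equation}\label{eq:coercive}
\|w\|^2\le CE+\cO(\delta^{-2}\eps^{2n}).
\end{equation}

\subsection{The energy estimate}\label{sec:energy}
We begin with the weighted part of $E$. Omitting superscripts, an integration by parts and Young's inequality give
\[
2\int Ww\,\cL w\le\int\Big(1+\tfrac12|\nabla\ell|^2-\tfrac12\xi\cdot\nabla\ell\Big)Ww^2 .
\]
This is all we need from the viscous term. By \eqref{eq:W3}, \eqref{eq:boot}, \eqref{eq:vinf} and \eqref{eq:lambda}, we have $|V^j\cdot\nabla\ell^j|\le C\delta$. We multiply \eqref{eq:w} by $2\delta^{-1}\gamma_j^2W^jw^j$, integrate, and use \eqref{eq:W2}. For almost every $t$ this yields
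\begin{equation}\label{eq:E1}
t\de_t\|w\|^2\le C\|w\|^2-\frac2\delta\sum_j\gamma_j^2\int W^jw^j\big(V^j\cdot\nabla\Omega_\app^j+\cR^j\big).
\end{equation}

For the kinetic part, put $\varphi=\Delta^{-1}w^\sharp$, $U=K*\Omega_\app^\sharp-\eps^2\alpha'_\app y^\perp$ and $V=v-\lambda\eps y^\perp$. By \eqref{eq:total},
\[
\delta(t\de_t-\cL)w^\sharp+(U+V)\cdot\nabla w^\sharp+V\cdot\nabla\Omega_\app^\sharp=-\cR^\sharp .
\]
We multiply by $-\varphi/\delta$. As $w^\sharp$ has zero mass, $-\int\varphi w^\sharp=\|v\|_{L^2}^2$, and $\int\varphi\,\cL w^\sharp=\|w^\sharp\|_{L^2}^2$ by \eqref{eq:sym}. Hence
\[
\tfrac12t\de_t\|v\|_{L^2}^2+\|w^\sharp\|_{L^2}^2+\frac1\delta\int\Big(w^\sharp\,U\cdot\nabla\varphi+(\Omega_\app^\sharp+w^\sharp)\,V\cdot\nabla\varphi\Big)=\frac1\delta\int\varphi\cR^\sharp .
\]
Since $v=\nabla^\perp\varphi$, we have $U\cdot\nabla\varphi=U^\perp\cdot v$ and $V\cdot\nabla\varphi=\lambda\eps\,y\cdot v$. The second identity in \eqref{eq:sym} gives
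\[
\int w^\sharp\,y\cdot v=0,\qquad \int\Omega_\app^\sharp\,y\cdot v=-\int w^\sharp\,y\cdot U=-\int w^\sharp\,y^\perp\cdot U^\perp .
\]
The transport terms thus add up to $\int w^\sharp\,V\cdot U^\perp$, and
\begin{equation}\label{eq:E2}
-t\de_t\|v\|_{L^2}^2=2\|w^\sharp\|_{L^2}^2+\frac2\delta\sum_j\gamma_j\int w^j\,V^j\cdot(U^j+\eps R'j)^\perp-\frac2\delta\int\varphi\cR^\sharp .
\end{equation}

When we add \eqref{eq:E1} and \eqref{eq:E2}, the two terms containing $V^j$ combine into $D^j$:
\[
t\de_tE\le C\|w\|^2+\frac2\delta\sum_j\gamma_j\int w^j\,V^j\cdot(D^j)^\perp-\frac2\delta\Big(\sum_j\gamma_j^2\int W^jw^j\cR^j+\int\varphi\cR^\sharp\Big).
\]
By \eqref{eq:W4} and \eqref{eq:lambda}, the middle term is at most
\[
C\|w\|\sum_j\|\jap\xi^{-3}V^j\|_{L^2}\le C\|w\|\big(\|v\|_{L^2}+|\lambda|\big)\le C\|w\|^2+\cO(\eps^{n+1})\|w\| .
\]
The last term is $\cO(\delta^{-1}\eps^{n+1})\|w\|$. To see this, use the upper bound in \eqref{eq:W1} and the identity $\int\varphi\cR^\sharp=-\int v\cdot(K*\cR^\sharp)$, recalling that each $\cR^j$ has zero mass. Together with \eqref{eq:coercive}, we arrive at
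\[
t\de_tE\le C_*E+\cO(\delta^{-2}\eps^{2n}),
\]
where $C_*$ depends only on $N$ and $\gamma$.

Now $E(\tau)=0$ and $\eps^{2n}=(\delta t)^n$. If $n>C_*$, Gronwall's lemma gives
\[
E(t)\le\cO(\delta^{-2})\int_\tau^t\Big(\frac tu\Big)^{C_*}(\delta u)^n\frac{\mathrm du}u\le\cO(\delta^{-2}\eps^{2n}).
\]
By \eqref{eq:coercive}, $\|w\|=\cO(\delta^{-1}\eps^n)$. This is $\cO(\delta^5)$, by \eqref{eq:epsdelta} and $n\ge6p$. So \eqref{eq:boot} is strictly improved, and holds up to time $T$.

Finally, \eqref{eq:lambda} gives $\alpha'-\alpha_\app'=\cO(\delta^{-1}\eps^{n-1})$. Since $t=\eps^2/\delta$, we get $\alpha-\alpha_\app=\cO(\delta^{-2}\eps^{n+1})$. A rotation by an angle $\theta$ changes $\omega_\app$ by $\cO(|\theta|/\eps)$ in $L^1$. Hence
\[
\|\omega^\tau-\omega_\app\|_{L^1}\le C\|w\|+\cO(|\alpha-\alpha_\app|/\eps)=\cO(\delta^{-2}\eps^n),
\]
which proves Proposition~\ref{prop:stab}.\qed

\subsection{Proofs of the theorems}

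\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $n>\max\{C_*,\,6p,\,M+1+2p\}$, fix a small $\delta$, and let $\tau\to0$. By \eqref{eq:apriori}, the $\omega^\tau$ are bounded in $L^1\cap L^\infty$ on compact subintervals of $(0,T]$, and their velocities are bounded there. Duhamel's formula makes the $\omega^\tau$ locally equicontinuous. Along a subsequence they converge locally uniformly to a function $\omega_*$. The velocities then converge pointwise, because $K$ is locally integrable and tends to zero at infinity.

The limit $\omega_*$ is bounded in $L^1$ and satisfies Duhamel's formula between positive times. Hence it belongs to $C^0((0,T);L^1\cap L^\infty)$. Fatou's lemma, Proposition~\ref{prop:stab} and \eqref{eq:epsdelta} give
\[
\|\omega_*(t)-\omega_\app(t)\|_{L^1}=\cO(\delta^{-2}\eps^n)=\cO(\eps^{M+1}).
\]
In particular $\omega_*(t)$ converges weakly to $\omega^{in}$ as $t\to0$, and $\omega_*=\omega$ by \ref{U}.

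Discarding the profiles of order greater than $M$ changes $\omega_\app$ by $\cO(\eps^{M+1})$ in $L^1$. The theorem follows with the radius $R$ and the angle $\alpha_\app$ of \eqref{eq:ansatz}, which satisfy \eqref{eq:Ralpha} by Proposition~\ref{prop:corr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:DD}]
The assumption on $M$ means that $M-1>2p$. Hence $\eps^{M+1}\le\delta^2\eps^2$ by \eqref{eq:epsdelta}. In Theorem~\ref{th:main}, replace the coefficient $R_6$ of the radius by $\rr r_6$. This moves the vortices by $\cO(\delta\eps^6)$ and changes $\omega_M$ by $\cO(\delta\eps^5)$ in $L^1$. The error is still $\cO(\delta\eps^2)$, and $R$ and $\alpha$ now have the stated expansions.
\end{proof}

\end{document}
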